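\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\title[Simple polyominoes and quadrant sums]{A short proof that a polyomino is balanced\\ if and only if it is simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herzog and Saeedi Madani proved that a polyomino is balanced if and only if it is simple. We prove both implications directly from the definitions, by summing labels over quadrants. The proof uses no Jordan curve theorem, no analysis of the border or the shape of holes, and no theorem on toric or lattice ideals. It applies unchanged to every finite set of cells.
\end{abstract}

\maketitle

\section{The theorem and earlier proofs}

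\subsection*{Definitions}
A \emph{cell} is a square $C_{ij}=[i,i+1]\times[j,j+1]$ with $i,j\in\Z$. Two cells are \emph{adjacent} if they share an edge. Connectedness of a set of cells always refers to this relation.

Let $\cP$ be a finite set of cells, and let $V(\cP)\subset\Z^2$ be the set of their vertices. The set $\cP$ is a \emph{polyomino} if it is connected. It is \emph{simple} if its \emph{complement}, the set of all cells not in $\cP$, is connected. Equivalently, every cell of the complement can be joined within the complement to a cell outside a rectangle containing $\cP$.

A \emph{horizontal segment} is a maximal set of two or more consecutive lattice points on a horizontal line in which each point is joined to the next by an edge of a cell of $\cP$. \emph{Vertical segments} are defined likewise. These are the ``maximal edge intervals'' of \cite{HS}. Every point of $V(\cP)$ lies on exactly one horizontal and exactly one vertical segment. So distinct segments that meet are perpendicular.

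A function $\alpha\colon\Z^2\to\Z$ is an \emph{admissible labeling} if it vanishes outside $V(\cP)$ and has sum zero on every segment. Fix a field $K$, let $S=K[x_v:v\in V(\cP)]$, and put
\[
f_\alpha=x^{\alpha^+}-x^{\alpha^-}\in S,
\qquad\text{where }\alpha^\pm=\max(\pm\alpha,0).
\]
Let $e_v$ be the indicator function of the point $v$. For a rectangle $R=[p,q]\times[s,t]$, with integers $p<q$ and $s<t$, put
\[
\alpha_R=e_{(p,s)}+e_{(q,t)}-e_{(p,t)}-e_{(q,s)}.
\]
The rectangle is \emph{inner} if all its cells belong to $\cP$. In that case $\alpha_R$ is admissible, and $f_{\alpha_R}$ is called an \emph{inner minor}. The inner minors generate Qureshi's \emph{polyomino ideal} $I_\cP$ \cite{Q}. Finally, $\cP$ is \emph{balanced} if $f_\alpha\in I_\cP$ for every admissible $\alpha$.

\begin{theorem}
A finite set of cells, in particular a polyomino, is balanced if and only if it is simple.
\end{theorem}

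\subsection*{Earlier proofs}
For polyominoes the theorem was conjectured by Herzog, Qureshi and Shikama \cite{HQS} and proved by Herzog and Saeedi Madani \cite[Theorem 2.1]{HS}. We know of two approaches, the two recorded in the recent survey \cite{NQ}.

The proof in \cite{HS} extracts a simple rectilinear polygon from a labeling. It finds four ``good'' corners of the polygon, by injecting the other convex corners into the concave ones and using that convex corners outnumber concave ones by four. It then lowers the degree of $f_\alpha$, using the primality of a lattice ideal. For the converse it shows that a hole is a simple polyomino and that the border of a simple polyomino is a simple polygon. It then labels the border of a hole and applies the first implication to the hole.

The shortest earlier proof of ``simple implies balanced'' that we know is due to Qureshi, Shibuta and Shikama \cite{QSS}, who state the result in terms of toric ideals. They show that every cycle of length greater than four in the intersection graph of the segments has a chord, and separately that every $4$-cycle bounds an inner rectangle. The first step uses the interior of a polygon, and so rests on the polygonal Jordan curve theorem. They then invoke the theorem of Ohsugi and Hibi \cite{OH} that the toric ideal of a bipartite graph with this chord property is generated by the binomials of its $4$-cycles. They do not treat the converse. Cisto, Navarra and Utano \cite{CNU} extended their result, by a further argument, to simple collections of cells that are connected through vertices.

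\subsection*{What is new}
Our contribution is the proof, which quotes no outside result. It makes two simplifications.

\begin{enumerate}
\item Lemma~\ref{lem:sum} characterizes admissible labelings by their quadrant sums. This telescoping identity replaces all the plane topology in the earlier proofs. It also gives the converse in a few lines, independently of the first implication.
\item Lemma~\ref{lem:three} shows that the shortest loop formed by the segments of a sign-alternating walk is already an inner rectangle, with the right signs at three corners. One inner minor then lowers the degree. So we need neither the corner count of \cite{HS} nor the Ohsugi--Hibi theorem.
\end{enumerate}

Several ideas are borrowed. The alternating walk and the induction on degree come from \cite{HS}. Growing a rectangle from one side of a cycle is the idea behind the chord in \cite{QSS}. Here we start from a \emph{highest} side, where a direct count replaces the notion of interior. Quadrant sums are the classical corner sums of a matrix (see \cite{RR}), and quadrants attached to holes occur in the toric parametrizations of \cite{Sh,MRR}. Statement \eqref{eq:inside} below is equivalent to the statement in \cite{Q} that an admissible labeling of a simple collection is an integer combination of the labelings of its cells.

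\section{The proof}

For a finitely supported function $\alpha\colon\Z^2\to\Z$, define a function $h_\alpha$ on cells by
\[
h_\alpha(C_{ij})=\sum_{x>i,\ y>j}\alpha(x,y).
\]
It is linear in $\alpha$. For $R=[p,q]\times[s,t]$ we have $h_{\alpha_R}(C_{ij})=(\mathbf 1_{q>i}-\mathbf 1_{p>i})(\mathbf 1_{t>j}-\mathbf 1_{s>j})$. That is,
\begin{equation}\label{eq:rect}
h_{\alpha_R}\text{ equals $1$ on the cells of $R$ and $0$ on all other cells.}
\end{equation}

\begin{lemma}\label{lem:sum}
A finitely supported function $\alpha\colon\Z^2\to\Z$ is admissible if and only if $h_\alpha$ is constant on each connected component of the complement of $\cP$.
\end{lemma}

\begin{proof}
Cut the row $\Z\times\{j\}$ between $(i,j)$ and $(i+1,j)$ whenever neither $C_{i,j-1}$ nor $C_{ij}$ belongs to $\cP$. The pieces are the horizontal segments in this row and the single points outside $V(\cP)$. The sum of $\alpha$ to the right of such a cut is
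\[
\sum_{x>i}\alpha(x,j)=h_\alpha(C_{i,j-1})-h_\alpha(C_{ij}).
\]
Each piece lies between two consecutive cuts. So $\alpha$ has sum zero on every piece if and only if this difference is zero at every cut. The same holds for columns. Hence $\alpha$ is admissible if and only if $h_\alpha$ agrees on every two adjacent cells of the complement.
\end{proof}

Since $h_\alpha(C_{ij})=0$ for large $i$, Lemma~\ref{lem:sum} gives:
\begin{equation}\label{eq:inside}
\text{if $\cP$ is simple, $\alpha$ is admissible and $h_\alpha(C)\ne0$, then $C\in\cP$.}
\end{equation}

\begin{lemma}\label{lem:three}
If $\cP$ is simple and $\alpha\neq0$ is admissible, then $\alpha$ has signs $+,-,+$ or $-,+,-$ at three consecutive corners of some inner rectangle.
\end{lemma}

\begin{proof}
\emph{Step 1: take a shortest loop.}
A segment containing a nonzero label also contains a label of the opposite sign. So there is an infinite sequence of segments $L_1,L_2,\dots$, alternately horizontal and vertical, such that $L_k$ meets $L_{k+1}$ in a point $v_k$ and the labels $\alpha(v_k)$ are nonzero and alternate in sign.

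There are finitely many segments, so two nonconsecutive terms of the sequence meet. Choose two whose indices are as close as possible, and shift indices so that they are $L_1$ and $L_n$, with $n\ge3$. Then $L_1\ne L_n$: equality would give $v_1=v_2$ if $n=3$, and the closer pair $L_2,L_n$ if $n>3$. Hence $L_1$ and $L_n$ are perpendicular, and $n$ is even.

Discard the rest of the sequence, read indices modulo $n$, and let $v_n$ now denote the common point of $L_n$ and $L_1$. By minimality,
\begin{equation}\label{eq:loop}
L_1,\dots,L_n\text{ are distinct, and each $L_k$ meets none of the others except }L_{k-1},L_{k+1}.
\end{equation}
The segment $L_k$ contains exactly two of the points $v_1,\dots,v_n$, namely $v_{k-1}$ and $v_k$, and segments outside the loop contain none. Therefore $\beta=\sum_{k=1}^n(-1)^ke_{v_k}$ is admissible.

\smallskip
\emph{Step 2: the loop is an inner rectangle.}
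Let $L_m$ be a highest horizontal segment of the loop. Write $\{v_{m-1},v_m\}=\{(p,t),(q,t)\}$ with $p<q$. The horizontal segments $L_{m\pm2}$ meet $L_{m\pm1}$ below height $t$, so they meet the closed strip $p\le x\le q$. Among the horizontal segments of the loop that meet this strip below height $t$, let $L_r$ be a highest one, and let $s$ be its height. Put $R=[p,q]\times[s,t]$.

Let $C$ be a cell of $R$. We compute $h_\beta(C)$ by adding the contributions of the horizontal segments of the loop.
\begin{itemize}
\item The segment $L_m$ contributes $\beta(q,t)=\pm1$.
\item A segment of height at most $s$ misses the quadrant and contributes $0$.
\item Any other segment misses the strip, by the choice of $s$ or, at height $t$, because it is disjoint from $L_m$. So the quadrant contains both or neither of its two oppositely labeled points, and it contributes $0$.
\end{itemize}
Thus $h_\beta(C)=\pm1$, and $R$ is inner by \eqref{eq:inside}.

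The bottom side of $R$ therefore lies along a single segment. This segment is $L_r$, since $L_r$ meets that side. The vertical sides of $R$ lie along $L_{m\pm1}$, since these run from height $t$ down to $L_{m\pm2}$, whose heights are at most $s$. So $L_r\ne L_m$ meets both $L_{m-1}$ and $L_{m+1}$. By \eqref{eq:loop}, $m-2\equiv r\equiv m+2\pmod n$. Hence $n=4$, and $v_1,v_2,v_3$ are consecutive corners of $R$.
\end{proof}

\begin{proof}[Proof of the theorem]
\emph{Simple implies balanced.}
Let $\alpha$ be admissible. We show that $f_\alpha\in I_\cP$ by induction on $\|\alpha\|=\sum_v|\alpha(v)|$, starting from $f_0=0$. Let $\alpha\ne0$. Since $f_{-\alpha}=-f_\alpha$, we may assume by Lemma~\ref{lem:three} that some inner rectangle has corners $a,b,c,d$, in cyclic order, with $\alpha(a)>0$, $\alpha(b)<0$ and $\alpha(c)>0$. The labeling
\[
\alpha'=\alpha-e_a+e_b-e_c+e_d
\]
is admissible, and $\|\alpha'\|\le\|\alpha\|-3+1$. So $f_{\alpha'}\in I_\cP$. Modulo $x_ax_c-x_bx_d\in I_\cP$ we have
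\[
f_\alpha\equiv x_bx_d\,\frac{x^{\alpha^+}}{x_ax_c}-x^{\alpha^-}.
\]
The exponent vectors of the two monomials on the right differ by $\alpha'$. Hence the right side is a monomial times $f_{\alpha'}$, and $f_\alpha\in I_\cP$.

\smallskip
\emph{Balanced implies simple.}
Suppose that $\cP$ is not simple. The cells outside a rectangle containing $\cP$ all lie in one component of the complement, so there is another component $\cH$, and it is finite. Put $\alpha=\sum_{C\in\cH}\alpha_C$. By \eqref{eq:rect}, $h_\alpha$ is the indicator function of $\cH$. So $\alpha$ is admissible by Lemma~\ref{lem:sum}.

Fix $C_{ij}\in\cH$. Let $\varphi\colon S\to K[z]$ be the $K$-algebra map that sends $x_v$ to $z$ if $v$ lies in the quadrant $\{x>i,\ y>j\}$, and to $1$ otherwise. For every admissible $\gamma$,
\[
\varphi(f_\gamma)=z^{h_{\gamma^+}(C_{ij})}-z^{h_{\gamma^-}(C_{ij})},
\]
which is zero exactly when $h_\gamma(C_{ij})=0$. Since $C_{ij}\notin\cP$, it follows from \eqref{eq:rect} that $\varphi$ kills every inner minor. But $h_\alpha(C_{ij})=1$, so $\varphi(f_\alpha)\ne0$. Hence $f_\alpha\notin I_\cP$, and $\cP$ is not balanced.
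\end{proof}

\section{The coordinate ring}

For completeness we recall how the main application in \cite{HS} follows. The deduction is standard, and it is the only place where we use outside results.

\begin{corollary}[\cite{HS,QSS}]
If $\cP$ is a simple polyomino, then $S/I_\cP$ is a normal Cohen--Macaulay domain.
\end{corollary}

\begin{proof}
Let $A$ be the incidence matrix whose rows are the segments and whose columns are the points of $V(\cP)$. Its integer kernel consists of the admissible labelings. Let $M$ be the monoid generated by the columns of $A$. The kernel of the natural surjection $S\to K[M]$ is spanned by the binomials $x^u-x^w$ with $Au=Aw$. It is therefore generated by the $f_\alpha$ with $\alpha$ admissible. By the theorem, $S/I_\cP\cong K[M]$, which is a domain.

The matrix $A$ is the incidence matrix of a bipartite graph, so it is totally unimodular. Hence every integer vector in the real cone spanned by its columns belongs to $M$ \cite[Chapter 19]{Sch}. Thus $M$ is a normal affine monoid. The algebra of such a monoid over a field is normal and Cohen--Macaulay \cite{Ho}.
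\end{proof}

\end{document}
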